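\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\p{\mathbb{P}}
\def\K{\mathbf{K}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title[A short proof of the Northcott property for plane automorphisms]
{A short proof of the Geometric Dynamical Northcott Property for regular plane automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier and Vigny proved that, for a non-isotrivial regular polynomial automorphism of
the plane over a complex function field, the stable points, the points of canonical
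height zero and the periodic points form one and the same finite set. We give a short,
self-contained proof.

The points in question lie in an invariant algebraic subset of a finite-dimensional
space of sections. If this subset is infinite, evaluation at one parameter makes it a
covering of the plane away from finitely many points. A sheet of this covering is then an
affine conjugacy with a constant map.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be an irreducible complex projective variety and $\K:=\C(\B)$. Normalizing if
necessary, we assume that $\B$ is normal. Consider a polynomial automorphism $f$ of
$\A^2_\K$ of degree $d\geq2$; its inverse has degree $d$ as well. One calls $f$
\emph{regular} when the extensions of $f$ and $f^{-1}$ to $\p^2$ have no common
indeterminacy point, and \emph{isotrivial} when it is conjugate, by an affine automorphism
over $\bar\K$, to a map with coefficients in $\C$. If $h$ is the standard height attached
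to an ample class on $\B$, Kawaguchi's canonical heights \cite{Ka1} are
\[
\widehat h_f^{\pm}:=\lim_{n\to+\infty}d^{-n}\,h\circ f^{\pm n}
\qquad\text{and}\qquad \widehat h_f:=\widehat h_f^++\widehat h_f^-.
\]

Specializing the coefficients of $f$ gives a family $(f_\lambda)_{\lambda\in\Lambda}$ of
regular automorphisms of $\C^2$ over a dense Zariski open set $\Lambda\subset\B$. Given
$z\in\A^2(\K)$, we remove its poles from $\Lambda$ and view it as a \emph{marked point}
$\Lambda\to\C^2$. It is \emph{stable} if the maps
$\lambda\mapsto f_\lambda^n(z(\lambda))$, $n\geq0$, form a normal family of maps from
$\Lambda$ to $\p^2(\C)$. Any choice of $\Lambda$ is allowed in what follows.

Ingram \cite{In} showed, in every characteristic, that a non-isotrivial H\'enon map
$(x,y)\mapsto(y,x+p(y))$ over a function field has finitely many rational points of
canonical height zero, and he asked about H\'enon maps with arbitrary Jacobian. In
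characteristic zero, Gauthier and Vigny \cite{GV2} answered with the following theorem,
of which we give a new proof.

\begin{mainTheorem}[Gauthier--Vigny]
Let $f$ be a non-isotrivial regular polynomial automorphism of $\A^2_\K$ of degree
$d\geq2$.
\begin{enumerate}
\item Every $z\in\A^2(\K)$ satisfies
\[
z\text{ is stable}\iff\widehat h_f(z)=0\iff\widehat h_f^+(z)=0\iff z\text{ is periodic}.
\]
\item Only finitely many points of $\A^2(\K)$ have these properties.
\end{enumerate}
\end{mainTheorem}

As in \cite{GV2}, the algebraic part of the statement extends to other fields of
constants. Over a field $k$, isotrivial means affinely conjugate over $\bar\K$ to a map
with coefficients in $\bar k$.

\begin{Corollary}
Let $\K$ be the function field of a geometrically integral normal projective variety over
a field $k$ of characteristic zero, and let $f$ be a non-isotrivial regular polynomial
automorphism of $\A^2_\K$ of degree $d\geq 2$. The points $z\in\A^2(\K)$ with
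$\widehat h^+_f(z)=0$ are finite in number, and they are exactly the periodic ones.
\end{Corollary}

In dimension one, such results are due to Benedetto \cite{Be}, Baker \cite{Ba} and
DeMarco \cite{De}. Polarized endomorphisms were treated by Chatzidakis and Hrushovski
\cite{CH} and by Gauthier and Vigny \cite{GV1}, and automorphisms of projective varieties
by Zhang \cite{Zh}. For a recent application of the Main Theorem, see \cite{AZ}.

The only earlier proof of the Main Theorem that we know is the one in \cite{GV2}. After a
reduction to $\dim\B=1$, it bounds degrees by means of Kawaguchi's effective divisor on a
resolution of $f^{\pm1}$. It relates stability to heights through a degeneration estimate
for the Green current and DSH cut-off functions. It then obtains isotriviality from
Bishop's theorem, the Zariski density of saddle periodic points, and their stable and
unstable manifolds. We use none of these tools, and we quote no result from dynamics. Our
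proof has three steps.
\begin{itemize}
\item The Nullstellensatz gives an elementary growth inequality. With Liouville's
theorem, it confines the forward orbit of a point that is stable, or has
$\widehat h^+_f=0$, to a finite-dimensional complex vector space $V\subset\K^2$.
\item The points whose forward orbit stays in $V$ form an algebraic set $W$. Evaluation at
a general parameter is a proper map $W\to\C^2$. Otherwise, the top-degree parts of $f$ and
$f^{-1}$ would produce non-zero elements of $V$ vanishing to arbitrarily high order.
\item If $W$ is infinite, this map is onto. Its branch locus is invariant, hence finite.
The complement of a finite set in $\C^2$ is simply connected, so there is a section, and
this section is the required affine conjugacy.
\end{itemize}

Several of the ideas are borrowed. The plan of studying the variety of sections with
bounded orbit through an evaluation map, and of using the absence of invariant curves,
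is that of \cite{GV2}; see also \cite{CH,De,GV1}. The maximum principle is applied to the
Green function of a stable point in \cite{GV2} too. The estimates of
Section~\ref{sec:growth} are a stripped-down form of those of Kawaguchi \cite{Ka2}, whose
complex counterparts go back to Bedford--Smillie \cite{BS} and Sibony \cite{Si}. Cantat
and Dujardin \cite{CD} use the absence of invariant curves in a similar spirit, to show
that birational conjugacies are automorphisms. What we add is the properness argument and
the covering argument of Section~\ref{sec:northcott}. The paper \cite{GV2} also computes
$\widehat h^+_f$ as the mass of a bifurcation measure; we neither need nor reprove that
formula.

\section{Growth of orbits of regular polynomial automorphisms}\label{sec:growth}

\subsection{Notation and a basic inequality}

In Sections~\ref{sec:growth} and~\ref{sec:height}, $f$ is any regular polynomial
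automorphism of $\A^2_\K$ of degree $d\geq2$, isotrivial or not. Let $f_d^+$ and $f_d^-$
be the homogeneous parts of degree $d$ of $f$ and $f^{-1}$. Regularity says that
\begin{equation}\label{eq:regular}
f_d^+\text{ and }f_d^-\text{ have no common zero in }\bar\K^2\setminus\{0\}.
\end{equation}
Put $F_0:=X_0^d$, and let $F_1,\dots,F_4\in\K[X_0,X_1,X_2]$ be the degree $d$
homogenizations of the components of $f$ and $f^{-1}$. By \eqref{eq:regular}, these five
forms have no common zero in $\p^2(\bar\K)$. The Nullstellensatz provides $M\geq d$ and
forms $A_{ij}$ of degree $M-d$ over $\K$ such that
\begin{equation}\label{eq:null}
X_i^M=\sum_{j=0}^4A_{ij}F_j,\qquad i=0,1,2.
\end{equation}
Let $S\subset\K$ be the finite set of coefficients of the $F_j$ and the $A_{ij}$; note
that $1\in S$. We shrink $\Lambda$ so that it is smooth and the elements of $S$ are
regular on it. Stable points remain stable when $\Lambda$ shrinks.

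We measure elements $a\in\K$ in two ways. For a prime divisor $v$ of $\B$, set
\[
|a|_v:=e^{-\ord_v(a)},\qquad C_v:=\max_{s\in S}|s|_v.
\]
For a parameter $\lambda\in\Lambda$ at which $a$ is regular, set
\[
|a|_\lambda:=|a(\lambda)|,\qquad C_\lambda:=5\tbinom{M+2}{2}\max_{s\in S}|s|_\lambda.
\]
Let $w$ stand for either $v$ or $\lambda$. For $z=(x,y)\in\K^2$, assumed regular at
$\lambda$ if $w=\lambda$, put $H_w(z):=\max(1,|x|_w,|y|_w)$. With this notation,
\[
h(z)=\sum_v\deg(v)\log H_v(z),
\]
where $\deg(v)>0$ is the degree of $v$ for the chosen ample class. We have $C_w\geq1$
always, and $C_v=1$ for all but finitely many $v$.

Evaluating the $F_j$ and the identities \eqref{eq:null} at $(1,x,y)$, the triangle
inequality (ultrametric if $w=v$) gives
\begin{equation}\label{eq:basic}
C_w^{-1}H_w(z)^d\leq\max\bigl(H_w(f(z)),H_w(f^{-1}(z))\bigr)\leq C_wH_w(z)^d.
\end{equation}
As $d\geq2$, the upper bound yields $C_wH_w(f(z))\leq(C_wH_w(z))^d$. Thus
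\begin{equation}\label{eq:green}
G_w(z):=\lim_{n\to+\infty}d^{-n}\log\bigl(C_wH_w(f^n(z))\bigr)
\end{equation}
is the limit of a non-increasing sequence of non-negative numbers.

\subsection{An escape lemma}

\begin{lemma}\label{lm:escape}
Let $w$ and $z$ be as above.
\begin{enumerate}
\item For all $n\geq0$, we have
$H_w(f^n(z))\leq\max\bigl(H_w(z),\,C_we^{d^nG_w(z)}\bigr)$.
\item If $H_w(z)>C_w$, then $H_w(f^n(z))$ tends to infinity as $n\to+\infty$ or as
$n\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_n:=H_w(f^n(z))$, $C:=C_w$ and $G:=G_w(z)$. By \eqref{eq:basic},
\[
\max(a_{n-1},a_{n+1})\geq a_n^d/C\qquad(n\in\Z).
\]
Suppose that $a_n>\max(a_{n-1},C)$ for some $n$. Then $a_n^d/C>a_n>a_{n-1}$, which forces
$a_{n+1}\geq a_n^d/C$. In particular $a_{n+1}>\max(a_n,C)$ and
$a_{n+1}/C\geq(a_n/C)^d$. By induction,
\begin{equation}\label{eq:escape}
a_{n+k}/C\geq(a_n/C)^{d^k}\qquad(k\geq0).
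\end{equation}
Taking logarithms, dividing by $d^k$ and letting $k\to\infty$, we get
$a_n\leq Ce^{d^nG}$. Since $G\geq0$, we conclude that
$a_n\leq\max(a_{n-1},Ce^{d^nG})$ for every $n$, and (1) follows by induction.

If $a_0>C$, then $\max(a_{-1},a_1)\geq a_0^d/C>a_0$. After reversing the sequence if
necessary, we have $a_1>\max(a_0,C)$, and \eqref{eq:escape} with $n=1$ proves (2).
\end{proof}

For maps with constant coefficients, the lemma has two consequences. The second is due to
Bedford and Smillie \cite{BS}.

\begin{corollary}\label{cor:constant}
Let $g$ be a regular polynomial automorphism of $\C^2$ of degree at least $2$.
\begin{enumerate}
\item Let $z\in\K^2$ and $m\geq1$. If the sequence $(H_v(g^{mn}(z)))_{n\in\Z}$ is bounded
for each prime divisor $v$, then $z\in\C^2$.
\item An algebraic subset $Y\subsetneq\C^2$ with $g(Y)=Y$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
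For $g$, the forms $A_{ij}$ can be chosen over $\C$, so $C_v=1$ for all $v$. In (1),
Lemma~\ref{lm:escape}(2) therefore shows that $z$ has no pole. Hence it is constant.

If $Y$ is infinite in (2), some iterate $g^m$ preserves an irreducible curve in $Y$, and
induces an automorphism $\tau$ of the smooth projective model $\Gamma$ of this curve. The
coordinate functions define a non-constant point $z\in\C(\Gamma)^2$ with
$g^{mn}(z)=z\circ\tau^n$. The orders of the poles of $z\circ\tau^n$ are bounded
independently of $n\in\Z$. This contradicts (1) for the field $\C(\Gamma)$.
\end{proof}

\section{Height and stability}\label{sec:height}

Since $\B$ is normal and projective, the space
$L(D):=\{a\in\K:\ \mathrm{div}(a)+D\geq0\}\cup\{0\}$ has finite dimension over $\C$ for
every Weil divisor $D$. Consequently, a family of bounds $H_v\leq R_v$, with $R_v=1$ for
all but finitely many $v$, confines points to a finite-dimensional complex subspace of
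$\K^2$.

\begin{proposition}\label{prop:confine}
Assume that $z\in\K^2$ is stable, or that $\widehat h_f^+(z)=0$. Then
\begin{equation}\label{eq:confine}
H_v(f^n(z))\leq\max(H_v(z),C_v)
\end{equation}
for all prime divisors $v$ and all $n\geq0$. In particular, the forward orbit of $z$ lies
in a finite-dimensional complex subspace of $\K^2$.
\end{proposition}

\begin{proof}
If $\widehat h^+_f(z)=0$, the inequality $h\geq\deg(v)\log H_v$ gives $G_v(z)=0$, and
Lemma~\ref{lm:escape}(1) gives \eqref{eq:confine}.

Assume now that $z$ is stable, and write $z_n=(x_n,y_n):=f^n(z)$. The functions
$\lambda\mapsto d^{-n}\log(C_\lambda H_\lambda(z_n))$ are plurisubharmonic on $\Lambda$,
and by \eqref{eq:green} they decrease to $u(\lambda):=G_\lambda(z)\geq0$. So $u$ is
plurisubharmonic and the convergence holds in $L^1_{\mathrm{loc}}$. These functions differ
from $\frac12d^{-n}\log(1+|x_n|^2+|y_n|^2)$ by $O(d^{-n})$, locally uniformly. Hence, with
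$\omega$ the Fubini--Study form,
\[
dd^cu=\lim_{n\to+\infty}d^{-n}z_n^*\omega=0,
\]
because the derivatives in a normal family are locally uniformly bounded. Thus $-u$ is
pluriharmonic and bounded above. It extends to a plurisubharmonic function on a smooth
compactification of $\Lambda$, so it is constant. By Lemma~\ref{lm:escape}(1),
\begin{equation}\label{eq:pointwise}
H_\lambda(z_n)\leq e^{d^nu}\max(H_\lambda(z),C_\lambda)\qquad(\lambda\in\Lambda),
\end{equation}
where the factor $e^{d^nu}$ does not depend on $\lambda$.

Fix $n$ and $v$. Being normal, $\B$ is smooth at a general point of $v$. Take a small
holomorphic disk $t\mapsto\lambda(t)$ transverse to $v$ at such a point, with
$\lambda(t)\in\Lambda$ for $t\neq0$. Each of the finitely many non-zero rational functions
$a$ occurring in \eqref{eq:pointwise} satisfies $|a(\lambda(t))|\asymp|t|^{\ord_v(a)}$ as
$t\to0$. Comparing the exponents of $|t|$ in \eqref{eq:pointwise} gives
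\eqref{eq:confine}.
\end{proof}

\begin{remark}
Stability was used only to bound the mass of $z_n^*\omega$ on compact sets. The proof
therefore applies equally to the definition of stability by local mass bounds on graphs,
which is also used in \cite{GV2}.
\end{remark}

\section{The Geometric Dynamical Northcott Property}\label{sec:northcott}

\subsection{A rigidity theorem and the Main Theorem}

\begin{theorem}\label{tm:rigid}
Let $f$ be a regular polynomial automorphism of $\A^2_\K$ of degree $d\geq2$, and let
$V\subset\K^2$ be a finite-dimensional complex subspace. Assume that
\[
W:=\{z\in V:\ f^n(z)\in V\text{ for all }n\geq0\}
\]
is infinite. Then, for every $\lambda_0\in\Lambda$ at which all elements of $V$ are
regular, there is an affine automorphism $\sigma$ of $\A^2_\K$ such that
$\sigma^{-1}\circ f\circ\sigma=f_{\lambda_0}$. In particular, $f$ is isotrivial.
\end{theorem}

\begin{proof}
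\emph{Step 1: $f$ is an automorphism of $W$.}
A polynomial self-map of $\K^2$ restricts to a complex polynomial map from $V$ to some
finite-dimensional subspace of $\K^2$. So $V\cap f^{-n}(V)$ is Zariski closed in $V$ for
every $n\in\Z$. The sets
\[
f^k(W)=\bigcap_{n\geq-k}f^{-n}(V),\qquad k\geq0,
\]
thus form a decreasing sequence of algebraic subsets of $V$. This sequence is eventually
constant, and $f$ is injective, so $f(W)=W$. Hence $f$ and $f^{-1}$ restrict to mutually
inverse automorphisms of the algebraic set $W$.

Let $g:=f_{\lambda_0}$, and let $\ev:V\to\C^2$ be the linear map
$z\mapsto z(\lambda_0)$. On $W$, we have $\ev\circ f=g\circ\ev$. Fix norms on $V$ and
$\C^2$. We postpone the proof of the next lemma to the end of the argument.

\begin{lemma}\label{lm:proper}
There is $c>0$ such that $\|z\|\leq c\,(1+\|\ev(z)\|)$ for all $z\in W$.
\end{lemma}

\emph{Step 2: a section of $\ev$.}
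By the lemma, $\ev:W\to\C^2$ is proper. Its fibers are compact algebraic subsets of $V$,
hence finite, and it maps algebraic subsets of $W$ onto algebraic subsets of the same
dimension. The set $\ev(W)$ is infinite and $g$-invariant, so
Corollary~\ref{cor:constant}(2) gives $\ev(W)=\C^2$. In particular $\dim W=2$.

Let $Z\subset W$ be the set of points at which $\ev:W\to\C^2$ is not a local
biholomorphism. It consists of the singular locus of $W$, the components of dimension
less than $2$, and the critical points of $\ev$ on the rest of $W$. As the fibers of $\ev$
are finite, $Z$ is algebraic of dimension at most $1$. The relation
$\ev\circ f=g\circ\ev$ shows that $f(Z)=Z$. By Corollary~\ref{cor:constant}(2) again, the
set $E:=\ev(Z)$ is finite.

Over $\C^2\setminus E$, the map $\ev$ is a proper surjective local biholomorphism, hence a
covering. Since $\C^2\setminus E$ is simply connected, there is a holomorphic section
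$\sigma:\C^2\setminus E\to W$. By Hartogs' theorem, $\sigma$ extends to a holomorphic map
$\C^2\to W\subset V$. It grows at most linearly by Lemma~\ref{lm:proper}, so it is affine
by Liouville's theorem:
\[
\sigma(p)=Ap+b,
\]
where $b$ and the columns of the $2\times2$ matrix $A$ belong to $V$. The identity
$\ev\circ\sigma=\mathrm{id}$ means that $A(\lambda_0)$ is the identity matrix and
$b(\lambda_0)=0$. Thus $\det A\neq0$, and the same formula defines an affine automorphism
$\sigma$ of $\A^2_\K$, which specializes to the identity at $\lambda_0$.

\smallskip
\emph{Step 3: $\sigma$ is a conjugacy.}
The complex plane $\Pi:=\sigma(\C^2)$ is an irreducible component of $W$, so
$f^m(\Pi)=\Pi$ for some $m\geq1$. Since $\sigma$ is the inverse of $\ev|_\Pi$, we get
$f^m\circ\sigma=\sigma\circ g^m$ on $\C^2$, and therefore as polynomial maps over $\K$.
So $\tilde f:=\sigma^{-1}\circ f\circ\sigma$ satisfies $\tilde f^m=g^m$, and commutes with
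$g^m$. For $p\in\C^2$ and $n\in\Z$, we obtain
\[
g^{mn}(\tilde f(p))=\tilde f(g^{mn}(p))\in\tilde f(\C^2).
\]
Each $H_v$ is bounded on $\tilde f(\C^2)$ in terms of the coefficients of $\tilde f$. By
Corollary~\ref{cor:constant}(1), the point $\tilde f(p)$ is constant. It equals its value
at $\lambda_0$, which is $g(p)$. Hence $\tilde f=g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:proper}]
Let $W_\infty\subset V$ be the set of all limits $\xi=\lim_jt_jz_j$, where $z_j\in W$,
$t_j\in\C$ and $t_j\to0$. For such a limit,
\[
f_d^\pm(\xi)=\lim_{j\to\infty}t_j^d\,f^{\pm1}(z_j),
\]
because a term of degree $k<d$ is multiplied by $t_j^{d-k}$ when written as a function of
$t_jz_j$. (The limit is taken in a finite-dimensional space containing $V$ and its images
under all homogeneous parts of $f^{\pm1}$.) By Step~1, $f^{\pm1}(z_j)\in W$. So both
$f_d^+$ and $f_d^-$ map $W_\infty$ into itself.

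For $\xi\in V\setminus\{0\}$, let $\nu(\xi)$ be the order of vanishing of $\xi$ at
$\lambda_0$, that is, the smaller of the orders of its two coordinates. The subspaces
$\{\nu\geq k\}\cup\{0\}$ of $V$ decrease with $k$ and have zero intersection. Since
$\dim V<\infty$, the function $\nu$ is bounded.

Suppose that the lemma fails, and pick $z_j\in W$ with $\|z_j\|>j(1+\|\ev(z_j)\|)$. A
limit point of $z_j/\|z_j\|$ is a non-zero element of $W_\infty$ that vanishes at
$\lambda_0$. Choose $\xi\in W_\infty\setminus\{0\}$ with $\nu(\xi)$ maximal; then
$\nu(\xi)\geq1$. By \eqref{eq:regular}, one of $f_d^+(\xi)$ and $f_d^-(\xi)$ is non-zero.
It belongs to $W_\infty$. The maps $f_d^\pm$ are homogeneous of degree $d$ with
coefficients regular at $\lambda_0$, so this element vanishes to order at least
$d\,\nu(\xi)>\nu(\xi)$. This contradicts the choice of $\xi$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
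Since $f$ is not isotrivial, the set $W$ of Theorem~\ref{tm:rigid} is finite for every
$V$.

A periodic point is stable and satisfies $\widehat h_f=0$. As $\widehat h_f^\pm\geq0$, the
condition $\widehat h_f(z)=0$ implies $\widehat h^+_f(z)=0$. If $z$ is stable or
$\widehat h_f^+(z)=0$, Proposition~\ref{prop:confine} puts its forward orbit in some $V$,
hence in the finite set $W$. As $f$ is injective, $z$ is periodic. This proves (1).

By Lemma~\ref{lm:escape}(2), every periodic point satisfies $H_v\leq C_v$ for all $v$. All
periodic orbits thus lie in a single space $V$, hence in the corresponding finite set $W$.
This proves (2).
\end{proof}

\subsection{Other fields of constants}

\begin{proof}[Proof of the Corollary]
Periodic points have height zero, and the set $\{\widehat h_f^+=0\}$ is $f$-invariant. So
it is enough to show that this set is finite. Suppose that it contains a countably
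infinite subset. These points, the variety $\B$, its ample class and the map $f$ are all
defined over a countable algebraically closed subfield $k_0\subset\bar k$, which we embed
in $\C$. Heights do not change under extension of the field of constants.

Over $\C(\B)$, the proof of the Main Theorem then shows that $W$ is infinite for some $V$.
Since $\B(k_0)$ is Zariski dense in $\B(\C)$, we may apply Theorem~\ref{tm:rigid} with
$\lambda_0\in\B(k_0)$. The conditions $f\circ\sigma=\sigma\circ f_{\lambda_0}$ and
$\det A\neq0$ on an affine map $\sigma(p)=Ap+b$ are algebraic and defined over $k_0(\B)$.
They have a solution in $\C(\B)$, hence one in $\overline{k_0(\B)}\subset\bar\K$. So $f$
is isotrivial, a contradiction.
\end{proof}

\end{document}
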